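# Fixed hyperbolic 3-manifold groups in lattices of large systole in SL(m,ℝ), m ≥ 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hillen found commensurable non-uniform lattices in SL(8,ℝ) with systole tending to infinity, all containing a fixed closed hyperbolic 3-manifold group. We lower the dimension from 8 to 4, for both uniform and non-uniform lattices. Our lattices form a congruence tower, and the 3-manifold group is Zariski dense. For m ≥ 6 we show that no special sequence is needed: one closed hyperbolic 3-manifold group embeds Zariski densely in *every* lattice commensurable with SL(m,ℤ) or with an integral special unitary group over a number field. No computer calculation is used.

## 1. Introduction

The *systole* of a torsion-free lattice Λ < SL(m,ℝ) is the length of a shortest closed geodesic in Λ\SL(m,ℝ)/SO(m).

### 1.1 Previous results

Belolipetsky [Be] showed that closed hyperbolic manifolds of fixed dimension whose systoles tend to infinity cannot all contain a fixed surface group. In higher rank the following is known.

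* Long and Reid [LR] found sequences of commensurable lattices in SL(3,ℝ), uniform and non-uniform, with systole tending to infinity and containing a fixed surface group.
* Hillen [Hi] found, for each square-free d ≥ 2, such a sequence commensurable with SU(I₈;𝒪_d) < SL(8,ℝ) and containing a fixed finite-index subgroup of the closed 3-manifold group vol3. These lattices are non-uniform and are not shown to be nested. The subgroup is not Zariski dense.
* Zariski-dense hyperbolic manifold groups in lattices of SL(m,ℝ) were constructed by Ballas and Long [BL] using bending, and by Audibert, Douba, Lee and Marquis [ADLM] using reflection groups. Such an embedding does not by itself keep the subgroup fixed as the systole grows.

Hillen's theorem is the best result I know for 3-manifold groups. This account is from memory, as I could not search the literature.

### 1.2 The lattices

Let K ⊂ ℝ be a totally real number field. Let L ⊂ ℝ be a quadratic extension of K, with involution $x\mapsto\bar x$ and ring of integers 𝒪. Assume that each non-identity embedding of K extends to non-real embeddings of L. Let h be a nondegenerate Hermitian form on $L^m$, linear in the second variable and definite at every non-real embedding. For an 𝒪-lattice $M\subset L^m$ and a nonzero ideal 𝔞, put

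$$\Gamma_M=\{g\in SU(h): gM=M\},\qquad \Gamma_M(\mathfrak a)=\{g\in\Gamma_M:(g-1)M\subset \mathfrak aM\}.$$

For m ≥ 2, $\Gamma_M$ is a lattice in SL(m,ℝ), and its commensurability class does not depend on M. It is uniform if K ≠ ℚ, and non-uniform if K = ℚ and m ≥ 3 (see [Mo]). Hillen's lattices have K = ℚ.

We also allow the *split case*: L = ℚ, there is no form, and $\Gamma_M=SL(M)\cong SL(m,\mathbb Z)$.

Call a lattice **standard** if it is commensurable, up to conjugacy, with some $\Gamma_M$.

### 1.3 New results

Let φ = (1+√5)/2, and let σ be the nontrivial automorphism of ℚ(√5).

**Theorem A.** *In each case below there are an 𝒪-lattice M and ideals 𝔞₁ ⊃ 𝔞₂ ⊃ ⋯ such that the lattices $\Gamma_M(\mathfrak a_n)$ are torsion-free, their systoles tend to infinity, and each contains a Zariski-dense copy of a fixed group Π. The group Π depends only on the case, not on L. In cases 1–3 it is the fundamental group of a closed hyperbolic 3-manifold.*

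1. *(Non-uniform, m = 4.) L = ℚ(√d) and h = I₄, where d ≥ 2 is square-free and a² − db² = −2 has an integer solution. Examples are d = 2, 3, 6, 11, 19, 22.*
2. *(Uniform, m = 4.) K = ℚ(√5), $L=K(\sqrt{a^2+\varphi})$ and h = I₄, where $0\ne a\in\mathcal O_K$ and $\sigma(a)^2<\varphi^{-1}$.*
3. *(Non-uniform, m = 5.) L = ℚ(√d) for any square-free d ≥ 2, and h = diag(1,1,1,1,−2). These lattices are commensurable with SU(I₅;𝒪_d).*
4. *(Non-uniform, m = 4.) L = ℚ(√d) for any square-free d ≥ 2, and $h=I_2\perp\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Here Π is the group of a cusped finite-volume hyperbolic 3-manifold.*

*Infinitely many fields L occur in each case.*

**Theorem B.** *For each m ≥ 6 there is a closed hyperbolic 3-manifold group $\Pi_m$ such that **every** standard lattice in SL(m,ℝ) contains a Zariski-dense copy of $\Pi_m$. Moreover, the single group $\Pi_6$ embeds in every standard lattice in SL(m,ℝ) for every m ≥ 6.*

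Every standard lattice has finite-index subgroups of arbitrarily large systole (Lemma 1). Thus, already for m = 8, Theorem B replaces Hillen's special sequence by the entire commensurability class.

**Theorem C.**

1. *Let G be the fundamental group of any finite-volume hyperbolic 3-manifold, for example vol3. More generally, let G be any group that virtually embeds in a finitely generated right-angled Coxeter group. There are a finite-index subgroup Π < G and an integer m₀ such that every standard lattice in SL(m,ℝ), m ≥ m₀, contains a copy of Π.*
2. *Every standard lattice in SL(m,ℝ), m ≥ 4, contains the closed orientable surface group of genus 2. So its systolic genus is 2, the least possible value.*

The Zariski-dense subgroups in Theorems A and B are thin. They have infinite index because the lattices have property (T) and hyperbolic 3-manifold groups do not.

**Scope.** The groups in Theorems A and B come from Coxeter polyhedra, not from vol3. I do not decide whether a closed hyperbolic 3-manifold example exists for m = 3. This is the only remaining dimension, since m = 2 is impossible.

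**Credit for ideas.** Making a faithful representation congruent to one with finite image is the strategy of [LR] and [Hi]. Deforming Cartan matrices goes back to Kac and Vinberg, and was developed by Benoist and in [ADLM]. Section 4 is an iterated form of Johnson–Millson bending, which was used arithmetically in [BL]. For SL(m,ℤ), Theorem C also follows quickly from Vinberg's theorem and the congruence subgroup property, and that special case may be known to experts. We do not use the congruence subgroup property.

## 2. Preliminaries

We use **Landherr's theorem** [La]: nondegenerate Hermitian forms over L/K are classified by their rank, their determinant in $K^\times/N(L^\times)$, and their signatures at the non-real embeddings of L.

### 2.1 Systoles

**Lemma 1.** *Fix $\Gamma_M$ and R > 0. For all but finitely many ideals 𝔞, the group $\Gamma_M(\mathfrak a)$ is torsion-free and has systole greater than R.*

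*Proof.* Torsion elements and elements translating along a geodesic are semisimple. The translation length of a semisimple element with eigenvalues $\lambda_i$ is a fixed multiple of $(\sum\log^2|\lambda_i|)^{1/2}$.

Let $g\in\Gamma_M$ be semisimple with translation length at most R+1. Its characteristic polynomial $\chi_g$ lies in 𝒪[x], and its coefficients are bounded in terms of R at every embedding of L. At the identity embedding this is clear. In the unitary case we also have $\overline{\chi_g}=\chi_{g^{-1}}$, and at non-real embeddings all roots have modulus 1. So $\chi_g$ belongs to a finite set.

If g ≠ 1, then $\chi_g\neq(x-1)^m$. If also $g\in\Gamma_M(\mathfrak a)$, then 𝔞 contains every coefficient of the nonzero polynomial $\chi_g-(x-1)^m$. This leaves finitely many possibilities for 𝔞. ∎

### 2.2 Reflection groups

Let W be a Coxeter group with generators $s_1,\dots,s_k$ and labels $m_{ij}$. Its *diagram* joins i and j when $3\le m_{ij}\le\infty$.

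A *configuration* in a real vector space V consists of vectors $v_i$ and linear forms $\alpha_i$ with $\alpha_i(v_i)=2$. Its reflections and Cartan matrix are

$$r_i(x)=x-\alpha_i(x)v_i,\qquad A_{ij}=\alpha_i(v_j).$$

It is *weakly of type W* if $A_{ij}A_{ji}=4\cos^2(\pi/m_{ij})$ whenever i ≠ j and $m_{ij}<\infty$, with both entries zero when $m_{ij}=2$.

In that case $s_i\mapsto r_i$ defines a representation ρ of W. Indeed, for finite $m_{ij}$ the product $r_ir_j$ is trivial on a complement of the plane $\langle v_i,v_j\rangle$. On that plane it has determinant 1 and trace $2\cos(2\pi/m_{ij})$, and it equals −1 if $m_{ij}=2$.

The configuration is *of type W* if, in addition, $A_{ij}<0$ whenever $m_{ij}\geq3$, and $A_{ij}A_{ji}\ge4$ whenever $m_{ij}=\infty$.

**Vinberg's theorem** [Vi]. *If a configuration is of type W and the $\alpha_i$ are linearly independent, then ρ is faithful.*

A cycle $i_1,\dots,i_l$ in the diagram is *unbalanced* if

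$$A_{i_1i_2}A_{i_2i_3}\cdots A_{i_li_1}\ne A_{i_2i_1}A_{i_3i_2}\cdots A_{i_1i_l}.$$

The next lemma is a case of the density criterion of [ADLM]. We deduce it from a theorem of Kazhdan–Margulis, Gabber and Beukers–Heckman [Ka, Theorem 1.4]: *a semisimple subalgebra of $\mathfrak{gl}_m(\mathbb C)$ that acts irreducibly and is normalized by a reflection is $\mathfrak{sl}_m$, $\mathfrak{so}_m$ or $\mathfrak{sp}_m$.*

**Lemma 2.** *Suppose W has m ≥ 3 generators, has connected diagram, and is not virtually abelian. Take a configuration of type W in $\mathbb R^m$ with det A ≠ 0 and an unbalanced cycle. Then the Zariski closure of every finite-index subgroup of ρ(W) contains $SL_m$.*

*Proof.* Work in $V=\mathbb C^m$. Some $\alpha_i$ is nonzero on any given nonzero invariant subspace. That subspace then contains $v_i$, and by connectedness every $v_j$. So ρ is irreducible.

Let $G^\circ\subset SL_m$ be the identity component of the Zariski closure. It is nonabelian because ρ is faithful. By Clifford's theorem, V is a sum of $G^\circ$-isotypic components, permuted transitively by W. If there are several, some $r_i$ moves one of them. The rank-one map $r_i-1$ is injective on that component, so all components are lines. This would make $G^\circ$ abelian.

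Hence $V=V_1\otimes V_2$, where $G^\circ$ acts irreducibly on $V_1$ and trivially on $V_2$, and dim V₁ ≥ 2. Each $r_i$ normalizes $\mathrm{End}(V_1)\otimes1$, so it is a tensor product of two operators. Its eigenvalues therefore form a dim V₁ × dim V₂ array of rank one. One entry is −1 and all others are 1, which forces dim V₂ = 1.

So $\mathrm{Lie}(G^\circ)$ is irreducible and traceless, hence semisimple. If it is not $\mathfrak{sl}_m$, it preserves a nondegenerate symmetric or alternating form B, unique up to scale. Each $r_i$ multiplies B by a scalar. This scalar is 1, since the fixed hyperplane of $r_i$ is not totally isotropic.

It follows that $B(v_i,\cdot)=c_i\alpha_i$ with $c_i\ne0$. In particular $B(v_i,v_i)\neq0$, so B is symmetric and $c_iA_{ij}=c_jA_{ji}$. Then no cycle is unbalanced, a contradiction. ∎

We also use **Andreev's theorem** (see [RHD]). Assign angles in (0,π/2] to the edges of a simple polyhedron other than a tetrahedron. They are the dihedral angles of a compact hyperbolic polyhedron provided that:

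* the sum at each vertex exceeds π;
* the sum along each prismatic 3-circuit is less than π, and along each prismatic 4-circuit is less than 2π;
* for a triangular prism, the six edges of the triangular faces are not all right-angled.

A prismatic circuit is a cycle of successively adjacent faces whose successive common edges are pairwise disjoint. If the angles are $\pi/m_{ij}$, the face reflections generate the corresponding Coxeter group, with $m_{ij}=\infty$ for non-adjacent faces, as a uniform lattice in Isom(ℍ³).

## 3. A lemma on lattices in SL(2,ℝ)

This lemma lets us make two opposite entries of a Cartan matrix very negative while staying inside a prescribed lattice.

**Lemma 3.** *Let U be a real plane and Δ a lattice in SL(U). Let y, z ∈ U and ξ, η ∈ U\* satisfy ξ(y) ≠ 0 and η(z) ≠ 0. Put*

$$\ell_1(g)=\xi(gz),\qquad \ell_2(g)=\eta(g^{-1}y).$$

*Then 1, ℓ₁, ℓ₂ are linearly independent functions on SL(U). For every R > 0 and every nonzero polynomial function P on SL(U), there is g ∈ Δ with*

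$$\ell_1(g)<-R,\qquad \ell_2(g)<-R,\qquad P(g)\ne0.$$

*Proof.* Fix an area form ω. Write η = ω(z′,·) and put ξ′ = ω(·,y). Then ℓ₂(g) = ξ′(gz′). The hypotheses imply that (z,z′) is a basis of U and (ξ,ξ′) is a basis of U\*.

Thus ℓ₁ and ℓ₂ extend to End(U) as the two diagonal matrix entries with respect to these bases. Since SL(U) lies in no affine hyperplane, the independence follows. Also, ℓ₁ and ℓ₂ are both negative on the rank-one matrix whose entries are all −1.

Represent P by a polynomial on End(U) of least degree D, with top homogeneous part $P_D$. If $P_D$ vanished on all real rank-one matrices, then $P_D=Q\cdot\det$ for some Q, and $P-Q(\det-1)$ would be a representative of smaller degree. Therefore the set

$$\Omega=\{(e,f)\in U\times U^*:\ \ell_1(e\otimes f)<0,\ \ \ell_2(e\otimes f)<0,\ \ P_D(e\otimes f)\ne0\}$$

is nonempty. It is open and invariant under positive rescaling of e and of f.

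The lattice Δ acts minimally on the projective line of U. It also acts minimally on the circle of rays in U. To see this, let Z be a minimal nonempty closed invariant set of rays. Then Z ∪ (−Z) is the whole circle, so Z meets −Z by connectedness. Hence Z = −Z, and Z is the whole circle. The same holds for rays in U\* ≅ U.

Choose t ∈ Δ with eigenvalues λ > 1 and λ⁻¹. Then $\lambda^{-n}t^n$ converges to a rank-one operator $e_0\otimes f_0$. By minimality there are a, b ∈ Δ with $(ae_0,f_0\circ b)\in\Omega$.

For $g_n=at^nb$ we have $\lambda^{-n}g_n\to ae_0\otimes(f_0\circ b)$. So $\ell_1(g_n)$ and $\ell_2(g_n)$ tend to −∞, while $\lambda^{-nD}P(g_n)$ has a nonzero limit. Take n large. ∎

## 4. Embedding one group in every standard lattice

Let W have k ≥ 2 generators and labels in {2,3,∞}. A *finite model* for W is a positive definite symmetric integer k×k matrix A⁰ such that:

* $A^0_{ii}=2$, and $A^0_{ij}=-2\cos(\pi/m_{ij})$ whenever i ≠ j and $m_{ij}<\infty$;
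* some row has all its off-diagonal entries equal to zero.

A finite model defines a representation ρ₀ of W by isometries of the positive definite lattice $(\mathbb Z^k,A^0)$. Its image is finite, so Π = ker ρ₀ has finite index. Since the generators map to elements of determinant −1, Π consists of words of even length.

**Proposition 4.** *Every standard lattice Λ < SL(m,ℝ) with m ≥ k contains a copy of Π. The copy can be chosen Zariski dense if m = k ≥ 3, W is not virtually abelian, and the diagram is connected and has a cycle containing an edge labelled ∞.*

Taking Λ torsion-free shows in particular that Π is torsion-free.

*Proof.* Conjugate Λ so that it is commensurable with the groups $\Gamma_M$ of §1.2. Put $V=L^m$.

**Step 1: realize the finite model over L.** In the split case, take $v_i^0=e_i$ and rational forms $\alpha_i^0$ with Cartan matrix A⁰.

In the unitary case, multiply h by an element of K so that it is positive definite at all non-real embeddings. Reorder the generators so that $A^0=B\perp\langle2\rangle$. By Landherr's theorem,

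$$h\cong B\perp\langle\det h/\det B\rangle\perp I_{m-k}.$$

Let $v_1^0,\dots,v_k^0$ be the first k vectors of the corresponding basis, and put $\alpha_i^0=2h(v_i^0,\cdot)/h(v_i^0,v_i^0)$. The Cartan matrix is A⁰, and the reflections preserve h.

In either case the reflections $r_i^0$ generate a finite group F ≅ W/Π. Choose an F-invariant 𝒪-lattice M. Then $\Lambda\cap\Gamma_M$ has finite index in the group $\Gamma_MF$. Let Δ be its normal core in that group.

**Step 2: treat the labels ∞ one at a time.** We modify the configuration while preserving two properties:

(a) for each i, $(v_i,\alpha_i)=(g_iv_i^0,\ \alpha_i^0\circ g_i^{-1})$ for some $g_i\in\Delta$;

(b) every principal minor of A is nonzero.

Both hold initially, since A⁰ is positive definite.

Fix a pair {i,j} with $m_{ij}=\infty$, and define

$$X=\mathrm{span}(v_l:l\ne i,j),\qquad U=\mathrm{span}(v_1,\dots,v_k)\cap\bigcap_{l\ne i,j}\ker\alpha_l,\qquad Y=\bigcap_l\ker\alpha_l.$$

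By (b), V = X ⊕ U ⊕ Y and dim U = 2. In the unitary case this decomposition is h-orthogonal.

Let $H=SL(U\otimes_L\mathbb R)$ act trivially on X and Y. The group Δ ∩ H is an arithmetic subgroup of $SU(h|_U)$, or of SL(U) in the split case. Hence it is a lattice in H ≅ SL(2,ℝ).

Every g ∈ H fixes $v_l$ and $\alpha_l$ for l ≠ i,j. So replacing $(v_j,\alpha_j)$ by $(gv_j,\alpha_j\circ g^{-1})$ changes only the entries $A_{ij}$ and $A_{ji}$. Write $v_i=x_i+y$ and $v_j=x_j+z$, with $x_i,x_j\in X$ and y, z ∈ U. The new entries are

$$A_{ij}(g)=\alpha_i(x_j)+\alpha_i(gz),\qquad A_{ji}(g)=\alpha_j(x_i)+\alpha_j(g^{-1}y).\tag{1}$$

Let $A^{(S)}$ denote A with the rows and columns in S deleted. A column operation gives $\det A^{(j)}=\alpha_i(y)\det A^{(i,j)}$. Thus $\alpha_i(y)\ne0$, and likewise $\alpha_j(z)\ne0$.

Let P(g) be the product of all principal minors of the new matrix. It is a polynomial function with P(1) ≠ 0. Lemma 3 gives g ∈ Δ ∩ H with

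$$A_{ij}(g)<-2,\qquad A_{ji}(g)<-2,\qquad P(g)\neq0.$$

Make this replacement. Properties (a) and (b) persist, and no other entry changes.

**Step 3: conclude.** After all pairs labelled ∞ have been treated, the configuration is of type W and det A ≠ 0. By Vinberg's theorem its representation ρ is faithful. By (a), $r_i=g_ir_i^0g_i^{-1}$ has the same image as $r_i^0$ in $\Gamma_MF/\Delta$. Therefore ρ(Π) ⊂ Δ ⊂ Λ.

For the density statement, treat last a pair {i,j} lying on a cycle. At that step, the difference of the two products around the cycle is $CA_{ij}(g)-C'A_{ji}(g)$ with constants C, C′ ≠ 0. By (1) and the independence statement in Lemma 3, this is a nonzero polynomial function. Include it as a factor of P. The cycle is then unbalanced, and Lemma 2 applies. ∎

### Proof of Theorem B

Put n = m − 2 ≥ 4. Take an n-gonal prism with top T, bottom B, and sides $S_1,\dots,S_n$ in cyclic order. Assign the angle π/3 to the edges

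$$T\cap S_i\ \ (i\le n-2\text{ odd}),\qquad B\cap S_i\ \ (i\le n-2\text{ even}),\qquad S_n\cap S_1,$$

and π/2 to all other edges.

We check Andreev's conditions. Each vertex has a right-angled edge, so its angle sum is at least π/2 + 2π/3 > π. There are no prismatic 3-circuits. The prismatic 4-circuits are:

* $(T,S_i,B,S_j)$ with $S_i,S_j$ non-adjacent, in which case one of i, j is at most n − 2;
* $(S_1,S_2,S_3,S_4)$, when n = 4.

Each of these includes an angle π/3. We obtain a cocompact reflection group $W_m$ of ℍ³ with m generators.

To build a finite model, take orthonormal vectors $t,t',b,b',e_0,\dots,e_n$ and assign

$$T\mapsto t'-t,\qquad B\mapsto b'-b,\qquad S_{n-1}\mapsto e_0-e_{n-1},\qquad S_n\mapsto e_1-e_n,$$

$$S_i\mapsto t-e_i\ \ (i\le n-2\text{ odd}),\qquad S_i\mapsto b-e_i\ \ (i\le n-2\text{ even}).$$

These m vectors correspond to the edges of a forest, so they are linearly independent. Adjacent faces have inner product −1 when their angle is π/3, and 0 when it is π/2. The vector of $S_{n-1}$ is orthogonal to all the others. So their Gram matrix is a finite model.

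Let $\Pi_m$ be the associated kernel. It is torsion-free and of finite index in $W_m$, hence a closed hyperbolic 3-manifold group.

The diagram contains the cycle $T,B,S_2,S_n,S_1$, whose edge TB is labelled ∞. It is connected, because each $S_i$ with i ≤ n−2 is joined to T or B, and $S_{n-1}$ is joined to $S_1$. Proposition 4, applied to $W_m$ and to $W_6$, gives both assertions. ∎

For example, $\Pi_6$ has index 4!·3!·2 = 288 in the reflection group of a hyperbolic cube.

### Proof of Theorem C

(1) Finite-volume hyperbolic 3-manifold groups are virtually compact special, by Agol [Ag] and Wise [Wi]. Hence they virtually embed in finitely generated right-angled Coxeter groups [HW].

Suppose a finite-index subgroup G₀ < G lies in a right-angled Coxeter group W with k ≥ 2 generators. The matrix $2I_k$ is a finite model for W. Take Π = G₀ ∩ ker ρ₀ and m₀ = k, and apply Proposition 4.

(2) Let W be the reflection group of a hyperbolic quadrilateral with angles π/3, π/2, π/2, π/2. Its Euler characteristic is 1 − 2 + 3/4 + 1/6 = −1/12. It has the finite model

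$$\begin{pmatrix}2&-1\\-1&2\end{pmatrix}\perp\langle2\rangle\perp\langle2\rangle,$$

whose reflection group has order 24. The kernel is therefore a closed orientable surface group of Euler characteristic −2. Apply Proposition 4 with k = 4. ∎

## 5. Dimensions four and five

In this section a non-isotropic vector $v_i$ always carries the form $\alpha_i=2h(v_i,\cdot)/h(v_i,v_i)$, so its reflection preserves h. All four cases of Theorem A use the following criterion.

**Lemma 5.** *Let W be the reflection group of a finite-volume Coxeter polyhedron in ℍ³ with m faces and connected diagram. Let $v_1^0,\dots,v_m^0\in M$ be weakly of type W, with $\alpha_i^0(M)\subset\mathcal O$, and suppose their representation ρ₀ has finite image.*

*Let $\mathfrak a_n$ be decreasing ideals whose norms tend to infinity. Suppose that for each n there is a basis $v_1,\dots,v_m$ of $L^m$ which is of type W, has an unbalanced cycle, and satisfies*

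$$v_i-v_i^0\in\mathfrak a_nM,\qquad(\alpha_i-\alpha_i^0)(M)\subset\mathfrak a_n.\tag{2}$$

*Then, after discarding finitely many n, the conclusion of Theorem A holds with Π = ker ρ₀. The manifold ℍ³/Π is closed exactly when the polyhedron is compact.*

*Proof.* By (2), each $r_i$ preserves M and agrees with $r_i^0$ on $M/\mathfrak a_nM$. Elements of Π have even length, so $\rho(\Pi)\subset\Gamma_M(\mathfrak a_n)$.

Since h is nondegenerate and the $v_i$ form a basis, det A ≠ 0. Thus ρ is faithful by Vinberg's theorem, and ρ(Π) is Zariski dense by Lemma 2.

By Lemma 1 the lattices are eventually torsion-free and their systoles tend to infinity. In particular, Π is a torsion-free finite-index subgroup of W. ∎

Write W(p,q,r,s) for the Coxeter group with $(m_{12},m_{23},m_{34},m_{41})=(p,q,r,s)$ and $m_{13}=m_{24}=2$. The groups W(4,3,4,3) and W(5,3,3,3) are in Lannér's classical list of reflection groups of compact hyperbolic tetrahedra. The group W(4,4,4,4) is that of the ideal tetrahedron with angles π/2, π/4, π/4.

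### 5.1 Parameters for cases 1 and 2

In dimension four the main difficulty is to deform the Cartan matrix while keeping the Hermitian space fixed. The following parameters achieve this.

Put c = 2 in case 1 and c = φ in case 2. Consider pairs (a,β) with

$$0\ne a\in\mathcal O_K,\qquad\beta\in\mathcal O,\qquad\bar\beta=-\beta,\qquad\beta^2=a^2+c.\tag{3}$$

The hypotheses provide a first pair (a₁,β₁). In case 1 take β = b√d, using (a,b) = (4,3) if d = 2. In case 2 take $\beta=\sqrt{a^2+\varphi}$. Here σ(β²) < 0, so L/K is as required in §1.2.

Define recursively

$$\mu_n=4a_n^2/c+1\in\mathcal O_K,\qquad a_{n+1}=(\mu_n+2)a_n,\qquad\beta_{n+1}=\mu_n\beta_n.$$

The identity $(w+1)(4w+1)^2-w(4w+3)^2=1$, with $w=a_n^2/c$, shows that (3) persists. Also $\mu_n\to\infty$.

The ideals $\mathfrak a_n=\beta_n\mathcal O$ decrease. Their norms tend to infinity provided infinitely many $\mu_n$ are non-units. This is clear for K = ℚ. For K = ℚ(√5), suppose $\mu_n$ were a unit for all large n. Then $\sigma(\mu_n)\to0$. But

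$$\mu_{n+1}=(\mu_n-1)(\mu_n+2)^2+1$$

would then give $\sigma(\mu_{n+1})\to-3$, a contradiction.

For any pair satisfying (3), put γ = a + β and u = γ²/c. Since $\gamma\bar\gamma=-c$ and a ≠ 0, we have

$$u>0,\qquad u\ne1,\qquad u\bar u=1,\qquad1+u=\frac{2\gamma\beta}{c},\qquad u+\bar u=\frac{4\beta^2}{c}-2.\tag{4}$$

**Infinitely many fields occur.** There are infinitely many odd primes 𝔭 of K modulo which −c is a nonzero square. For each of them, there is a residue class of a modulo 𝔭² on which a² + c has 𝔭-valuation exactly 1. When K = ℚ(√5), the image of this class under σ is dense in ℝ, so we may also require $0<\sigma(a)^2<\varphi^{-1}$. The field $K(\sqrt{a^2+c})$ is then ramified at 𝔭. Since each field ramifies at only finitely many primes, infinitely many fields arise.

### 5.2 Case 1

Let W = W(4,3,4,3) and h = I₄. Put

$$v_1=e_1,\qquad v_2=e_2-e_1,\qquad v_3=e_3-e_2,\qquad v_4^0=\tfrac12(-1,-1,1,1),$$

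and $v_i^0=v_i$ for i ≤ 3. Let $M_0=\mathbb Z^4+\mathbb Zv_4^0$ and $M=\mathcal OM_0$. The forms $\alpha_i^0$ are

$$2x_1,\qquad x_2-x_1,\qquad x_3-x_2,\qquad -x_1-x_2+x_3+x_4.$$

They are integral on M₀. So the $r_i^0$ preserve the positive definite lattice M₀ and generate a finite group.

For (a,β) = (aₙ,βₙ), set

$$v_4=v_4^0+\beta(0,0,-\gamma,1)=\left(-\tfrac12,\ -\tfrac12,\ -\tfrac12-u,\ \tfrac12+\beta\right).$$

By (4),

$$h(v_4,v_4)=\tfrac12+\left(\tfrac54+\tfrac{u+\bar u}2\right)+\left(\tfrac14-\beta^2\right)=1.$$

The last coordinate of $v_4$ is nonzero, so the $v_i$ form a basis. Their Cartan matrix is

$$\begin{pmatrix}2&-2&0&-1\\-1&2&-1&0\\0&-1&2&-u\\-1&0&-2u^{-1}&2\end{pmatrix}.$$

It is of type W, and its two cyclic products 2u and 2u⁻¹ differ. The Cartan matrix of the $v_i^0$ is the same matrix with u = −1, so it is weakly of type W.

Finally, $v_4-v_4^0\in\beta\mathcal O^4$ and $2M\subset\mathcal O^4\subset M$, which gives (2). Lemma 5 proves case 1.

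### 5.3 Case 2

Let W = W(5,3,3,3) and h = I₄. Take the unit vectors

$$v_1=e_1,\qquad v_2=-\tfrac12(\varphi,\varphi^{-1},1,0),\qquad v_3=e_3,\qquad v_4^0=\tfrac12(-1,1,1,1),$$

and put $v_i^0=v_i$ for i ≤ 3. Let $M_0=\mathcal O_K^4+\mathcal O_Kv_2+\mathcal O_Kv_4^0$ and $M=\mathcal OM_0$.

Since $h(v_2,v_4^0)=0$, the form 2h is $\mathcal O_K$-valued on M₀. Thus the $\alpha_i^0$ are integral on M₀, and the $r_i^0$ preserve it. The form is totally positive definite on M₀, so these reflections generate a finite group.

For (a,β) = (aₙ,βₙ), set

$$v_4=v_4^0+\beta(0,\gamma,-\gamma/\varphi,\varphi)=\tfrac12\left(-1,\ \varphi^2+\varphi u,\ -u,\ 1+2\varphi\beta\right).$$

By (4),

$$4h(v_4,v_4)=3+\varphi^4+\varphi^2+\varphi^3(u+\bar u)-4\varphi^2\beta^2=3+\varphi^2(\varphi-1)^2=4.$$

Again the $v_i$ form a basis. Their Cartan matrix is

$$\begin{pmatrix}2&-\varphi&0&-1\\-\varphi&2&-1&0\\0&-1&2&-u\\-1&0&-u^{-1}&2\end{pmatrix}.$$

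It is of type W, with distinct cyclic products φu and φu⁻¹. Setting u = −1 gives the Cartan matrix of the $v_i^0$.

As before, $v_4-v_4^0\in\beta\mathcal O^4$ and $2M\subset\mathcal O^4\subset M$ give (2). Lemma 5 proves case 2.

### 5.4 Parameters for cases 3 and 4

Let ε = t + t′√d, where t, t′ are positive integers with t² − dt′² = 1. Then

$$1+\varepsilon^4=2\varepsilon^2(2t^2-1).$$

Choose a prime p dividing the odd integer 2t² − 1 > 1. Then ε⁴ ≡ −1 mod p. The binomial theorem gives $\varepsilon^{4p^j}\equiv-1\pmod{p^{j+1}}$ for all j ≥ 0.

For each n put $N=p^n$, $\mathfrak a_n=N\mathcal O$ and $u=\varepsilon^{4p^{2n}}$. Then

$$u>1,\qquad u\bar u=1,\qquad u\equiv-1\pmod{N^2}.$$

In both remaining cases we take $M=\mathcal O^m$. The form h is integral, and we will have $h(v_i,v_i)=h(v_i^0,v_i^0)\in\{1,2\}$. So (2) follows from $v_i\equiv v_i^0$ mod N.

### 5.5 Case 3

Let h = diag(1,1,1,1,−2). The form −2h has determinant 64, so it is isometric to I₅ by Landherr's theorem. Hence $\Gamma_M$ is commensurable, up to conjugacy, with SU(I₅;𝒪_d).

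Take a triangular prism with sides 1, 2, 3 and ends 4, 5. Give it the labels

$$m_{12}=m_{13}=4,\qquad m_{23}=m_{24}=m_{25}=3,\qquad m_{45}=\infty,$$

with all other labels equal to 2. The vertex triples are (2,3,4), (2,3,3) and (2,2,4). The only prismatic circuit has angle sum π/4 + π/4 + π/3 < π, and the end faces have non-right angles. By Andreev's theorem we obtain a cocompact reflection group W. Its diagram is connected.

Put s = 1 + u and

$$v_1=e_1,\qquad v_2=e_2-e_1,\qquad v_3=e_4-e_1-s(e_2+e_3-e_5),\qquad v_4=e_3-e_2.$$

Their Gram matrix is

$$\begin{pmatrix}1&-1&-1&0\\-1&2&-u&-1\\-1&-u^{-1}&2&0\\0&-1&0&2\end{pmatrix}.$$

Its leading minors of orders 3 and 4 are $1-s\bar s$ and $1-2s\bar s$. Both are nonzero, since $s\bar s>4$. So $U=\langle v_1,v_2,v_3\rangle^\perp$ is a nondegenerate plane, and the projection y of $v_4$ to U satisfies $\alpha_4(y)\ne0$.

The elements of $\Gamma_M(N\mathcal O)$ fixing $v_1,v_2,v_3$ form a lattice in $SL(U\otimes_L\mathbb R)$. Apply Lemma 3 to this lattice with z = y, $\xi=\eta=\alpha_4|_U$, and P(g) = ω(y,gy) for an area form ω. As in (1), we obtain g such that $v_5=gv_4$ satisfies $A_{45},A_{54}<-2$, and $v_1,\dots,v_5$ is a basis.

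The vector $v_5$ has the same products with $v_1,v_2,v_3$ as $v_4$ does. So the configuration is of type W. The cycle 1,2,3 has distinct products −2u and −2u⁻¹.

Modulo N, the five vectors are congruent to

$$e_1,\qquad e_2-e_1,\qquad e_4-e_1,\qquad e_3-e_2,\qquad e_3-e_2.$$

Take these as the $v_i^0$. They are weakly of type W. Their reflections are signed permutation matrices, so they generate a finite group. Lemma 5 proves case 3.

### 5.6 Case 4

Let W = W(4,4,4,4) and $h(x,y)=\bar x_1y_1+\bar x_2y_2+\bar x_3y_4+\bar x_4y_3$. Take the basis

$$v_1=e_1,\qquad v_2=(-1,-1,N,0),\qquad v_3=e_2,\qquad v_4=\left(-u,\,-1,\,0,\,-\tfrac{1+u}{N}\right).$$

The values $h(v_i,v_i)$ are 1, 2, 1, 2, and the Cartan matrix is

$$\begin{pmatrix}2&-2&0&-2u\\-1&2&-1&0\\0&-2&2&-2\\-u^{-1}&0&-1&2\end{pmatrix}.$$

It is of type W, with distinct cyclic products 4u⁻¹ and 4u.

Modulo N, the vectors are congruent to $e_1,\ -e_1-e_2,\ e_2,\ e_1-e_2$. These are weakly of type W, and their reflections generate a dihedral group of order 8. Lemma 5 proves case 4 and completes the proof of Theorem A. ∎
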